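\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\M}{\mathsf M}
\newcommand{\Mh}{\mathsf M[[\hbar]]}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\ve}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title{Quantization of Poisson 2-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Poisson 2-group and every Lie 2-bialgebra has a functorial formal quantization. The quantized object is a Hopf 2-algebra: a Hopf algebra which is also a Hopf algebroid over another Hopf algebra, with the two comultiplications obeying the interchange law. More generally, in any $\mathbb Q$-linear symmetric monoidal category with split idempotents we show the equivalence of
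\begin{itemize}
\item[-] formal families of Poisson 2-groups,
\item[-] formal deformations of commutative bicrossed modules,
\item[-] formal deformations of commutative Hopf 2-monoids.
\end{itemize}
A Poisson 2-group is first replaced by a diagram of Poisson Hopf monoids in which certain canonical morphisms are invertible. This diagram is quantized, and the composition of arrows is recovered from its kernels.
\end{abstract}

\maketitle

\section*{Introduction}

A strict 2-group is a groupoid internal to groups or, equivalently, a crossed module \cite{BrownSpencer}. Its analogue among quantum groups has been sought for a long time. Pfeiffer \cite{Pfeiffer} treated the commutative and cocommutative cases and raised the problem of finding truly quantum examples; for other approaches see \cite{FW,Majid2,CG}. Chen, Sti\'enon and Xu \cite{CSX} introduced {\em Poisson 2-groups} as a first step towards quantum 2-groups. These are Lie 2-groups which are both Poisson groups and Poisson groupoids. Their infinitesimal versions are the {\em Lie 2-bialgebras} of \cite{BSZ,CSX}.

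The corresponding quantum notion is Han's {\em Hopf 2-algebra} \cite{Han}, which is both a Hopf algebra and a Hopf algebroid. Han constructed Hopf 2-algebras from {\em bicrossed modules}. His examples with a non-commutative base are the mirror bicrossproducts. Together with the theorem of Etingof and Kazhdan \cite{EK}, they cover the case of an invertible boundary map. We are not aware of any existence result for the quantization of a general Poisson 2-group or Lie 2-bialgebra, and it is the purpose of this paper to prove one.

A quantization functor for Poisson groups can not be applied to the groupoid structure. The identity arrows form only a coisotropic subgroup, and the composable pairs do not form a Poisson group. We get around this with an idea from B\"ohm's work \cite{Bohm} on simplicial monoids. There the composition of an internal category of monoids is recovered from a kernel, the first term of the Moore complex, provided that some canonical morphisms out of tensor products are invertible. Her theorem itself does not apply here, because for bimonoids its hypotheses make the object of objects cocommutative. However, the invertibility of a morphism survives any formal deformation, and the kernels of the source and the target of a Poisson 2-group are Poisson groups.

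In Section \ref{sec:wing} we arrange two kernels and two quotients of a Hopf monoid in a {\em butterfly}, adapting the notion of \cite{AN,AMMV}. We show that every butterfly determines a bicrossed module. Section \ref{sec:canonical} associates a butterfly to any Hopf 2-monoid. This gives a converse of Han's construction. In Section \ref{sec:deform} the butterfly of a Poisson 2-group is quantized. The only deep result that we use is the quantization of Poisson Hopf monoids by Pulmann and \v Severa \cite{PS}, recalled as Theorem \ref{thm:PS}.

Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}. It gives the quantization by universal formulas and shows that it is an equivalence of categories. For the latter we use an argument of Enriquez and Etingof \cite{EE}.

In the category of Fr\'echet spaces this quantizes all Poisson 2-groups of \cite{CSX}, connected or not. In the category of vector spaces it quantizes the affine algebraic ones. In the opposite of that category it quantizes Lie 2-bialgebras of any dimension. The weak and quasi versions of these structures are not considered.

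\section{The wing of a butterfly}\label{sec:wing}

Throughout, $\M$ is a symmetric monoidal category in which idempotents split, with unit $I$ and symmetry $c$. The structure morphisms of a Hopf monoid are $m,u,\Delta,\ve,S$, and the antipode $S$ is always required to be invertible. We use Sweedler's notation $\Delta(a)=a_1\ot a_2$. All formulas are linear in each variable, so they express equalities of morphisms in $\M$. Morphisms $i,i'$ into a monoid {\em commute} if $i(k)i'(l)=i'(l)i(k)$. Morphisms $p,p'$ out of a comonoid {\em cocommute} if $p(a_1)\ot p'(a_2)=p(a_2)\ot p'(a_1)$.

As in \cite{Bohm}, we control kernels through the invertibility of canonical morphisms. The next notion is close to that of a cleft extension in \cite{AD}.

\begin{definition}\label{def:exact}
A sequence $K\xrightarrow{i}E\xrightarrow{p}H$ of Hopf monoid morphisms with $pi=u\ve$ is {\em exact} if there are morphisms $r:E\to K$ and $\gamma:H\to E$ in $\M$ such that $ri=1$, $p\gamma=1$, and both
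$$
y:=m(i\ot\gamma):K\ot H\to E,\qquad z:=(p\ot r)\Delta:E\to H\ot K
$$
are invertible.
\end{definition}

\begin{lemma}\label{lem:factor}
For an exact sequence the following hold, also in the presence of further tensor factors.
\begin{itemize}
\item[(1)] A morphism $f$ into $E$ factors uniquely through $i$ if it satisfies either $(p\ot1)\Delta f=u\ot f$ or $(1\ot p)\Delta f=f\ot u$.
\item[(2)] A morphism $f$ out of $E$ factors uniquely through $p$ if it satisfies either $f(i(k)a)=\ve(k)f(a)$ or $f(a\,i(k))=\ve(k)f(a)$.
\end{itemize}
\end{lemma}

\begin{proof}
Uniqueness holds since $i$ and $p$ are split. In the first case of (1) we have $zf=u\ot rf=zirf$, so $f=irf$. In the first case of (2) we have $fy=\ve\ot f\gamma=f\gamma py$, so $f=f\gamma p$. The second cases follow by applying the first ones to $Sf$ and to $fS$, respectively, because $i$ and $p$ commute with $S^{-1}$.
\end{proof}

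\begin{definition}
A {\em butterfly} is a diagram of Hopf monoids
$$
\xymatrix@R=10pt@C=25pt{K\ar[rd]^-i&&K'\ar[ld]_-{i'}\\ &E\ar[ld]^-p\ar[rd]_-{p'}\\ H&&H'}
$$
in which $(i,p')$ and $(i',p)$ are exact, $i$ and $i'$ commute, and $p$ and $p'$ cocommute.
\end{definition}

The following is the notion of \cite{Han}, with the right action there written as a left action of the opposite Hopf monoid.

\begin{definition}\label{def:bicrossed}
A {\em bicrossed module} consists of a Hopf monoid morphism $\partial:K\to H$, an action $h\ot k\mapsto h\la k$ making $K$ a left $H$-module monoid, and a coaction $\lambda(h)=h_{[-1]}\ot h_{[0]}$ making $H$ a left $K$-comodule comonoid, such that
\begin{itemize}
\item[(B1)] $\ve(h\la k)=\ve(h)\ve(k)$ and $\Delta(h\la k)=(h_1\la k_1)h_{2[-1]}\ot h_{2[0]}\la k_2$,
\item[(B2)] $\lambda(1)=1\ot1$ and $\lambda(hg)=h_{1[-1]}(h_2\la g_{[-1]})\ot h_{1[0]}g_{[0]}$,
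\item[(B3)] $h_{1[-1]}(h_2\la k)\ot h_{1[0]}=(h_1\la k)h_{2[-1]}\ot h_{2[0]}$,
\item[(B4)] $\partial(h\la k)=h_1\partial(k)S(h_2)$ and $\partial(l)\la k=l_1kS(l_2)$,
\item[(B5)] $\partial(h_{[-1]})\ot h_{[0]}=h_1S(h_3)\ot h_2$ and $\lambda(\partial k)=k_1S(k_3)\ot\partial(k_2)$.
\end{itemize}
A morphism is a pair of Hopf monoid morphisms compatible with $\partial$, $\la$ and $\lambda$.
\end{definition}

This notion is self-dual. Reversing the arrows and exchanging $K$ and $H$ preserves (B3), and it interchanges (B1) with (B2) and (B4) with (B5).

\begin{proposition}\label{prop:wing}
For any butterfly there are unique morphisms $\la$ and $\lambda$ such that
\begin{equation}\label{eq:wing}
i(p(a)\la k)=a_1i(k)S(a_2),\qquad (i\ot1)\lambda p(a)=a_1S(a_3)\ot p(a_2).
\end{equation}
Together with $\partial:=pi$ they form a bicrossed module, called the {\em wing} of the butterfly.
\end{proposition}

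\begin{proof}
We check the second alternatives in Lemma \ref{lem:factor} for the right hand sides of \eqref{eq:wing}. Replacing $a$ by $a\,i'(l)$ multiplies both of them by $\ve(l)$. For the first this holds since $i$ and $i'$ commute, and for the second since $pi'=u\ve$. So they factor through $p$. Applying $(1\ot p')\Delta$ to their $E$-components gives
\begin{align*}
a_1i(k_1)S(a_4)\ot p'\big(a_2i(k_2)S(a_3)\big)&=a_1i(k)S(a_2)\ot1,\\
a_1S(a_5)\ot p'(a_2)Sp'(a_4)\ot p(a_3)&=a_1S(a_3)\ot1\ot p(a_2).
\end{align*}
The first equality uses $p'i=u\ve$. For the second we exchange $a_2$ and $a_3$, which is allowed since $p$ and $p'$ cocommute. So both morphisms factor through $i$ as well.

The axioms can be tested after composing with the split monomorphism $i$ and the split epimorphism $p$. We suppress $i$ and write $\bar a=p(a)$. The module monoid and comodule comonoid axioms then become the familiar properties of the adjoint action and coaction of $E$. The (co)unit conditions, (B4) and (B5) are immediate from \eqref{eq:wing}. For $h=\bar a$ and $g=\bar b$, the right hand sides of the remaining identities in (B1) and (B2) are
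\begin{align*}
a_1k_1S(a_2)a_3S(a_6)\ot a_4k_2S(a_5)&=\Delta(a_1kS(a_2)),\\
a_1S(a_3)a_4b_1S(b_3)S(a_5)\ot\bar a_2\bar b_2&=a_1b_1S(a_3b_3)\ot\bar a_2\bar b_2=\lambda(\bar a\bar b).
\end{align*}
Both sides of (B3) equal $a_1kS(a_3)\ot\bar a_2$.
\end{proof}

It will be useful to have \eqref{eq:wing} also in the form
\begin{equation}\label{eq:wing2}
a\,i(k)=i(p(a_1)\la k)a_2,\qquad a_1\ot p(a_2)=i(p(a_1)_{[-1]})a_2\ot p(a_1)_{[0]}.
\end{equation}

\begin{example}
Every Hopf monoid $E$ is the centre of a butterfly with $K=H=E$ and $K'=H'=I$. Its wing is the mirror bicrossed module of \cite{Han}. At the other extreme, an exact sequence with $K$ commutative and $H$ cocommutative is a butterfly with $i=i'$ and $p=p'$. Its wing has trivial $\partial$. It remembers the action and the coaction of the extension but not its cocycles.
\end{example}

\section{The canonical morphisms of a Hopf 2-monoid}\label{sec:canonical}

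We use the left handed version of the definition in \cite{Han}. The antipode of the Hopf algebroid is not included in it, because Lemma \ref{lem:antipode} shows that it always exists.

\begin{definition}\label{def:H2}
A {\em Hopf 2-monoid} consists of commuting Hopf monoid morphisms $s:K\to A$ and $t:K^\op\to A$, a comonoid morphism $e:A\to K$, and a morphism
$$
\nabla:A\to A\ot_KA,\qquad a\mapsto a^1\ot_Ka^2,
$$
where $t(k)a\ot_Kb=a\ot_Ks(k)b$. They are subject to the bialgebroid axioms (H1), (H2) and the interchange law (H3).
\begin{itemize}
\item[(H1)] $\nabla$ is coassociative, $\nabla(s(k)t(l)a)=s(k)a^1\ot_Kt(l)a^2$, $e(s(k)t(l)a)=ke(a)l$ and $s(e(a^1))a^2=a=t(e(a^2))a^1$.
\item[(H2)] $a^1t(k)\ot_Ka^2=a^1\ot_Ka^2s(k)$, and $\nabla$ is unital and multiplicative for the factorwise product. Also $e(1)=1$ and $e(ab)=e(a\,se(b))=e(a\,te(b))$.
\item[(H3)] $\nabla(a_1)\ot\nabla(a_2)=(a^1{}_1\ot_Ka^2{}_1)\ot(a^1{}_2\ot_Ka^2{}_2)$.
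\end{itemize}
A morphism is a pair of Hopf monoid morphisms compatible with $s,t,e$ and $\nabla$.
\end{definition}

The tensor products over $K$ exist for the following reason. By the axioms on $e$, the coaction $a\mapsto a_1\ot e(a_2)$ makes $A$ a Hopf module both over $K$ via $s$ and over $K^\op$ via $t$. Let $\gamma:H\to A$ be its object of coinvariants. It splits the idempotent $a\mapsto s(S^{-1}e(a_2))a_1$ and is characterized by
\begin{equation}\label{eq:coinv}
\gamma(h)_1\ot e(\gamma(h)_2)=\gamma(h)\ot1 .
\end{equation}
By the fundamental theorem of Hopf modules, the canonical morphisms
\begin{equation}\label{eq:can}
m(s\ot\gamma),\ m(t\ot\gamma):K\ot H\to A
\end{equation}
are invertible. Hence $A\ot_KA\cong A\ot H$ is a split coequalizer, and so it is preserved by the monoidal product.

The next result is due to Han \cite{Han} for vector spaces; compare also \cite[Theorem 4.1]{BM}. We include a proof in our conventions.

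\begin{proposition}\label{prop:Han}
For a bicrossed module put $s(k)=k\ot1$ and $\gamma(h)=1\ot h$. Then $K\ot H$ is a bimonoid $K\#H$, in which $s$ and $\gamma$ are monoid morphisms, $k\ot h=s(k)\gamma(h)$, and
\begin{align}
\gamma(h)s(k)&=s(h_1\la k)\gamma(h_2),\label{eq:smash}\\
\Delta(s(k)\gamma(h))&=s(k_1h_{1[-1]})\gamma(h_2)\ot s(k_2)\gamma(h_{1[0]}).\label{eq:cosmash}
\end{align}
With $e=1\ot\ve$ and
\begin{equation}\label{eq:t}
t(k)=s(k_2)\gamma(\partial S^{-1}k_1),\qquad \nabla(s(k)\gamma(h))=s(k)\gamma(h_1)\ot_K\gamma(h_2),
\end{equation}
it meets all requirements of Definition \ref{def:H2}, except possibly that of having an invertible antipode.
\end{proposition}

\begin{proof}
Conditions (B1)--(B3) are those of Majid's bicrossproduct theorem \cite[Theorem 6.2.2]{Majid1} for $K^\cop$ and $H$, whose proof is valid in $\M$. That theorem says that $(K\#H)^\cop$ is a bimonoid with an antipode. By \eqref{eq:cosmash}, $s$ and $e$ are comonoid morphisms. By (B4),
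$$
t(l)s(k)=s(l_4S^{-1}(l_3)kl_2)\gamma(\partial S^{-1}l_1)=s(k)t(l).
$$
Hence $t(k)t(l)=s(l_2)t(k)\gamma(\partial S^{-1}l_1)=t(lk)$. By (B5),
$$
\Delta t(k)=s(k_5S^{-1}(k_4)k_2)\gamma(\partial S^{-1}k_1)\ot s(k_6)\gamma(\partial S^{-1}k_3)=t(k_1)\ot t(k_2).
$$
From (B1), (B4) and (B5) we get $(\partial\ot1)\Delta(h\la k)=h_1\partial(k_1)S(h_3)\ot h_2\la k_2$. Therefore
\begin{equation}\label{eq:tsmash}
t(h_2\la k)\gamma(h_1)=s(h_3\la k_2)\gamma\big(h_4\partial(S^{-1}k_1)S^{-1}(h_2)h_1\big)=\gamma(h)t(k).
\end{equation}
Coassociativity of $\lambda$ and (B5) give
\begin{equation}\label{eq:swap}
\begin{aligned}
t(h_{2[-1]})\gamma(h_1)\ot h_{2[0]}&=s(h_{3[-1]})\gamma(h_4S^{-1}(h_2)h_1)\ot h_{3[0]}\\
&=s(h_{1[-1]})\gamma(h_2)\ot h_{1[0]}.
\end{aligned}
\end{equation}

For (H1), note that
$$
\nabla(t(l)\gamma(h))=t(l_2)\gamma(h_1)\ot_K\gamma(\partial(S^{-1}l_1)h_2)=\gamma(h_1)\ot_Kt(l)\gamma(h_2)
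$$
and $e(t(l)\gamma(h))=\ve(h)l$. The rest of (H1) is inherited from the comonoid $H$. For (H2), by \eqref{eq:tsmash} and \eqref{eq:smash},
$$
\gamma(h_1)t(k)\ot_K\gamma(h_2)=\gamma(h_1)\ot_Ks(h_2\la k)\gamma(h_3)=\gamma(h_1)\ot_K\gamma(h_2)s(k).
$$
The same two relations give $e(\gamma(h)s(k))=h\la k=e(\gamma(h)t(k))$, and \eqref{eq:smash} gives $\nabla(\gamma(h)s(k))=\gamma(h_1)s(k)\ot_K\gamma(h_2)$. These imply the rest of (H2).

It suffices to check (H3) for $a=\gamma(h)$. Suppressing $\gamma$, its two sides are
\begin{gather*}
\big(s(h_{1[-1]}h_{2[-1]})h_3\ot_Kh_4\big)\ot(h_{1[0]}\ot_Kh_{2[0]}),\\
\big(s(h_{1[-1]})h_2\ot_Ks(h_{3[-1]})h_4\big)\ot(h_{1[0]}\ot_Kh_{3[0]}).
\end{gather*}
In the second one move $s(h_{3[-1]})$ across $\ot_K$ and apply \eqref{eq:swap}. This gives the first one.
\end{proof}

By (B1) and (B4), there are monoid morphisms $\pi,\tau:K\#H\to H$ given by
\begin{equation}\label{eq:pitau}
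\pi(s(k)\gamma(h))=\ve(k)h,\qquad \tau(s(k)\gamma(h))=\partial(k)h .
\end{equation}
The latter satisfies $\tau(t(k)\gamma(h))=\ve(k)h$.

We call a bicrossed module {\em commutative} if $K\#H$ is commutative. In that case the antipode of $(K\#H)^\cop$ is an involution, so $K\#H$ is a Hopf monoid.

\begin{theorem}\label{thm:BS}
Proposition \ref{prop:Han} defines an equivalence from the category of those bicrossed modules for which $K\#H$ is a Hopf monoid, to the category of Hopf 2-monoids. The bicrossed module of a Hopf 2-monoid $A$ is the wing of the butterfly
\begin{equation}\label{eq:butterfly}
\vcenter{\xymatrix@R=10pt@C=25pt{K\ar[rd]^-s&&K^\op\ar[ld]_-{t}\\ &A\ar[ld]^-\tau\ar[rd]_-{\pi}\\ H&&H^\cop.}}
\end{equation}
Moreover,
\begin{equation}\label{eq:colin}
(\tau\ot1)\Delta\gamma(h)=h_1\ot\gamma(h_2),\qquad(\pi\ot1)\Delta\gamma(h)=h_2\ot\gamma(h_1).
\end{equation}
\end{theorem}

\begin{proof}
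Let $A$ be a Hopf 2-monoid and let $H$ be as in \eqref{eq:coinv}. Put $\ve:=\ve\gamma$ on $H$, so that $e\gamma=u\ve$. If $a$ and $b$ are coinvariant, then
$$
a_1b_1\ot e(a_2b_2)=a_1b_1\ot e(a_2\,se(b_2))=ab\ot1 .
$$
So $H$ is a submonoid.

Write $\nabla\gamma(h)=x\ot_K\gamma(g)$, with $x\ot g$ in $A\ot H$. Take (H3) for $a=\gamma(h)$ and apply $b\ot_Kb'\mapsto e(b)e(b')$ to its second factor. By \eqref{eq:coinv} we obtain
$$
(x\ot_K\gamma(g))\ot1=(x_1\ot_K\gamma(g))\ot e(x_2).
$$
So $x\ot g$ factors through $H\ot H$. Thus $\nabla\gamma(h)=\gamma(h_1)\ot_K\gamma(h_2)$ defines a comultiplication on $H$, and by (H1) and (H2) it makes $H$ a bimonoid.

Put $h\la k:=e(\gamma(h)s(k))=e(\gamma(h)t(k))$. The counit axioms, applied to $\gamma(h)s(k)$ and $\gamma(h)t(k)$, give
$$
\gamma(h)s(k)=s(h_1\la k)\gamma(h_2),\qquad\gamma(h)t(k)=t(h_2\la k)\gamma(h_1).
$$
Using \eqref{eq:can}, define $\pi(s(k)\gamma(h)):=\ve(k)h$ and $\tau(t(k)\gamma(h)):=\ve(k)h$. Since $\ve(h\la k)=\ve(h)\ve(k)$, these are monoid morphisms.

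By coassociativity, $\Delta\gamma$ factors through $A\ot H$. So we can define $\lambda$ by $h_{[-1]}\ot\gamma(h_{[0]}):=(e\ot1)\Delta\gamma(h)$. Take (H3) for $a=\gamma(h)$ again. Apply the two morphisms which send $(x\ot_Kx')\ot(w\ot_Kw')$ to $s(e(x))x'\ot t(e(w'))w$ and to $t(e(x'))x\ot s(e(w))w'$, respectively. By (H1) and \eqref{eq:coinv} the results are
\begin{equation}\label{eq:EH}
\Delta\gamma(h)=s(h_{1[-1]})\gamma(h_2)\ot\gamma(h_{1[0]})=t(h_{2[-1]})\gamma(h_1)\ot\gamma(h_{2[0]}).
\end{equation}
This implies \eqref{eq:colin}, and so $\tau:A\to H$ and $\pi:A\to H^\cop$ are bimonoid morphisms. They cocommute. Indeed, $a\mapsto\tau(a_1)\ot\pi(a_2)$ and $a\mapsto\tau(a_2)\ot\pi(a_1)$ are monoid morphisms, and both send $s(k)$ to $\tau s(k)\ot1$ and $\gamma(h)$ to $h_1\ot h_2$.

Since $\tau S^{\pm1}(t(k)a)=\ve(k)\tau S^{\pm1}(a)$, both $S$ and $S^{-1}$ descend along $\tau$. So $H$ is a Hopf monoid. By \eqref{eq:coinv},
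\begin{equation}\label{eq:z}
(\pi\ot e)\Delta(s(k)\gamma(h))=h\ot k=(\tau\ot e)\Delta(t(k)\gamma(h)).
\end{equation}
Together with the invertibility of \eqref{eq:can}, this shows that both diagonals of \eqref{eq:butterfly} are exact, with $r=e$. Hence \eqref{eq:butterfly} is a butterfly.

Put $a=\gamma(h)$ in \eqref{eq:wing2}, use \eqref{eq:colin}, and apply $e$. We see that the action and the coaction of the wing are the $\la$ and $\lambda$ defined above. By \eqref{eq:z} we have $a=s(e(a_2))\gamma\pi(a_1)$, so $t(k)=s(k_2)\gamma\pi t(k_1)$. Applying $\tau$ gives $\ve(k)1=\partial(k_2)\pi t(k_1)$, where $\partial=\tau s$. Therefore $\pi t=\partial S^{-1}$. We have now verified \eqref{eq:smash}, \eqref{eq:cosmash} and \eqref{eq:t}, so $m(s\ot\gamma):K\#H\to A$ is an isomorphism of Hopf 2-monoids.

Conversely, the coinvariants of $K\#H$ form the given bimonoid $H$. The above formulas for $\la$, $\lambda$ and $\partial$ return the given morphisms. Both constructions are functorial and these identifications are natural.
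\end{proof}

Thus the bialgebroid of a Hopf 2-monoid is always a scalar extension in the sense of \cite{BM}. Accordingly, it is a Hopf algebroid in the sense of \cite{BSz}, which is the strongest of the conditions considered in \cite{Han}.

\begin{lemma}\label{lem:antipode}
In a Hopf 2-monoid, $\sigma(s(k)\gamma(h)):=\gamma(Sh)t(S^2k)$ defines an invertible anti-multiplicative morphism with $\sigma t=s$ and
$$
\sigma(a^1)^1a^2\ot_K\sigma(a^1)^2=1\ot_K\sigma(a),\quad
\sigma^{-1}(a^2)^1\ot_K\sigma^{-1}(a^2)^2a^1=\sigma^{-1}(a)\ot_K1 .
$$
\end{lemma}

\begin{proof}
Invertibility follows from \eqref{eq:can} and \eqref{eq:tsmash}. By \eqref{eq:wing} we have $S^2(h\la k)=S^2h\la S^2k$. So by \eqref{eq:tsmash},
$$
\sigma(\gamma(h)s(k))=\gamma(Sh_2)t(S^2h_1\la S^2k)=t(S^2k)\gamma(Sh),
$$
which proves anti-multiplicativity. By (B4), $t(S^2k)=\gamma(\partial Sk_1)s(k_2)$, whence $\sigma t=s$. For $a=s(k)\gamma(h)$ the left side of the first identity is $\gamma(S(h_2)h_3)\ot_K\gamma(Sh_1)t(S^2k)$. For $a=t(k)\gamma(h)$ the left side of the second one is $\gamma(S^{-1}h_3)s(S^{-2}k)\ot_K\gamma(S^{-1}(h_2)h_1)$. Both reduce to the stated values.
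\end{proof}

\section{Deformation of the butterfly}\label{sec:deform}

From now on $\M$ is also $\mathbb Q$-linear, with bilinear monoidal product. A {\em Poisson Hopf monoid} is a commutative Hopf monoid with a Lie bracket which is a biderivation and satisfies
$$
\Delta\{a,b\}=\{a_1,b_1\}\ot a_2b_2+a_1b_1\ot\{a_2,b_2\}.
$$

\begin{definition}\label{def:Poisson}
A {\em Poisson Hopf 2-monoid} is a commutative Hopf 2-monoid $A\cong K\#H$ with a bracket making $A$ a Poisson Hopf monoid. For the brackets $\{k,l\}:=e\{s(k),s(l)\}$ on $K$ and $\{h,g\}:=\pi\{\gamma(h),\gamma(g)\}$ on $H$ we require that
\begin{itemize}
\item[(P1)] $s$ preserves and $t$ reverses the brackets, and $\{s(k),t(l)\}=0$;
\item[(P2)] $\gamma$, $\pi$ and $\tau$ preserve the brackets.
\end{itemize}
\end{definition}

Then \eqref{eq:butterfly} is a diagram of Poisson Hopf monoids, if $K^\op$ is read as $K$ with the opposite bracket.

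\begin{example}\label{ex:Lie}
Let $\mathbf s,\mathbf t:\Gamma\rightrightarrows G$ be a Poisson 2-group in the sense of \cite{CSX}, with second countable manifolds. That is, it is a groupoid internal to Lie groups, $\Gamma$ is a Poisson group, and the graph $\{(x,x',x\star x')\mid\mathbf t(x)=\mathbf s(x')\}$ of the composition is coisotropic in $\Gamma\times\Gamma\times\overline\Gamma$. Here $\overline\Gamma$ carries the opposite bracket.

Let $\M$ be the category of Fr\'echet spaces with the completed projective tensor product, so that $C^\infty(X)\ot C^\infty(Y)=C^\infty(X\times Y)$. Put $A=C^\infty(\Gamma)$ and $K=C^\infty(G)$. Since $\Gamma\cong G\times\ker\mathbf s$ as a manifold over $G$, the object $A\ot_KA$ consists of the functions on the composable pairs. Pulling back along the groupoid operations makes $A$ a commutative Hopf 2-monoid. The image of $\gamma$ consists of the functions invariant under right translation by the subgroup $G$ of identity arrows. The morphisms $\pi$ and $\tau$ are the restrictions to $\ker\mathbf s$ and $\ker\mathbf t$.

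In any Poisson groupoid (P1) holds and the identity arrows form a coisotropic submanifold \cite{Weinstein}. For invariant functions $f,f'$, for $x\in\Gamma$ and for $g\in G$, multiplicativity gives
$$
\{f,f'\}(xg)=\{f,f'\}(x)+\{f(x\,\cdot),f'(x\,\cdot)\}(g).
$$
The last term vanishes, since both of its arguments are constant on $G$. So the image of $\gamma$ is a Poisson subalgebra.

For $k\in K$ let $X$ be the Hamiltonian vector field of $k\circ\mathbf t$. The function $k(\mathbf t(x'))-k(\mathbf t(x''))$ of $(x,x',x'')$ vanishes on the graph, so its Hamiltonian vector field is tangent to the graph. This means that $X(x\star x')=0_x\star X(x')$. If $x\in\ker\mathbf t$, we can take for $x'$ the group unit, where the Poisson tensor vanishes. We get $X(x)=0$. Thus $\ker\mathbf t$ is a Poisson submanifold, and so is $\ker\mathbf s$ by symmetry. Since $\pi\gamma=\tau\gamma=1$, this proves (P2).

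The same argument applies to affine algebraic Poisson 2-groups over a field of characteristic zero, with $\M$ the category of vector spaces.
\end{example}

\begin{example}\label{ex:bialg}
Let $\phi:\theta\to\mathfrak g$ be a crossed module of Lie algebras in characteristic zero. Put $\mathfrak a=\mathfrak g\ltimes\theta$, $\mathbf s(x,v)=x$ and $\mathbf t(x,v)=x+\phi(v)$. In finite dimension, a Lie 2-bialgebra \cite{CSX} is a Lie bialgebra structure $\delta$ on $\mathfrak a$ such that $\mathfrak a^*$ is the semidirect product of a crossed module $-\phi^*:\mathfrak g^*\to\theta^*$. Equivalently, the annihilator of $\mathfrak g$ is a subalgebra of $\mathfrak a^*$, and the annihilators of $\ker\mathbf s$ and $\ker\mathbf t$ are commuting ideals. In terms of $\delta$ this says that
\begin{equation}\label{eq:L2B}
\text{$\mathfrak g$ is a coideal, $\ker\mathbf s$ and $\ker\mathbf t$ are subcoalgebras, and $(\mathbf s\ot\mathbf t)\delta=0$.}
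\end{equation}
We take \eqref{eq:L2B} as the definition in any dimension.

Let $\M$ be the opposite of the category of vector spaces. The groupoid $U(\mathfrak a)\rightrightarrows U(\mathfrak g)$ internal to cocommutative Hopf algebras is a commutative Hopf 2-monoid in $\M$. The extension of $\delta$ by the rule $\delta(ab)=\delta(a)\Delta(b)+\Delta(a)\delta(b)$ makes $U(\mathfrak a)$ a Poisson Hopf monoid in $\M$. By this rule, (P1) and (P2) can be checked on $\mathfrak a$.

The morphisms $\pi$ and $\tau$ are the inclusions of $U(\ker\mathbf s)$ and $U(\ker\mathbf t)$, and $\gamma$ is the projection modulo $U(\mathfrak a)\mathfrak g$. So (P2) follows from \eqref{eq:L2B}. Both $\mathbf s$ and $\mathbf t$ induce cobrackets on $\mathfrak g$. These are opposite, because $(\mathbf s-\mathbf t)^{\ot2}\delta$ vanishes on the coideal $\mathfrak g$ and its mixed terms are zero. This gives (P1).
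\end{example}

The category $\Mh$ has the objects of $\M$, and its morphisms are power series in $\hbar$ whose coefficients are morphisms of $\M$. A morphism which is invertible modulo $\hbar$ is invertible, and the same holds for convolution inverses. So a bimonoid in $\Mh$ is a Hopf monoid as soon as it is one modulo $\hbar$. An idempotent $P$ of $\Mh$ is conjugate to its constant term $P_0$ by $PP_0+(1-P)(1-P_0)$, hence it splits.

\begin{theorem}[Pulmann and \v Severa \cite{PS}]\label{thm:PS}
Every Poisson Hopf monoid $E$ in a $\mathbb Q$-linear symmetric monoidal category $\M$ has a deformation $E_\hbar$ to a Hopf monoid in $\Mh$, with the same underlying object, unit and counit, such that
$$
m_\hbar-m_\hbar c\equiv\hbar\{-,-\}\pmod{\hbar^2}.
$$
The coefficients of $\hbar^n$ in its structure morphisms are given by universal formulas. They are rational linear combinations of morphisms built from the symmetry and the structure morphisms of $E$, each containing the bracket $n$ times.
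\end{theorem}

The formulas depend on a rational Drinfeld associator, which we fix. By their universality, any morphism $E\to F$ of Poisson Hopf monoids is also a morphism $E_\hbar\to F_\hbar$ of Hopf monoids.

\begin{proposition}\label{prop:deform}
For a Poisson Hopf 2-monoid, applying Theorem \ref{thm:PS} to the five vertices of \eqref{eq:butterfly} gives a butterfly in $\Mh$.
\end{proposition}

\begin{proof}
The morphisms $s,t,\pi,\tau$, the units and the counits are not deformed. Use the undeformed $\gamma$ and $e$ in Definition \ref{def:exact}. The resulting canonical morphisms $y$ and $z$ are invertible modulo $\hbar$, so they are invertible. Thus both diagonals remain exact.

Let $X$ and $Y$ be any Poisson Hopf monoids. Let $j_X,j_Y$ be the inclusions into $(X\ot Y)_\hbar$ and $p_X,p_Y$ the projections from it; these are Hopf monoid morphisms. Then
$$
(p_X\ot p_Y)\Delta_\hbar:(X\ot Y)_\hbar\to X_\hbar\ot Y_\hbar
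$$
is a monoid morphism. It is the identity modulo $\hbar$, so it is invertible. Its composites with $j_X$ and $j_Y$ are $1\ot u$ and $u\ot1$. Hence $j_X$ and $j_Y$ commute. Dually, the invertible comonoid morphism $m_\hbar(j_X\ot j_Y)$ shows that $p_X$ and $p_Y$ cocommute.

By (P1), $m(s\ot t):K\ot K^\op\to A$ is a morphism of Poisson Hopf monoids. Its composites with the two inclusions are $s$ and $t$, so these commute in $A_\hbar$. The morphism $(\tau\ot\pi)\Delta:A\to H\ot H^\cop$ preserves the brackets by (P2). It is a Hopf monoid morphism since $\tau$ and $\pi$ cocommute. Its composites with the two projections are $\tau$ and $\pi$, so these cocommute on $A_\hbar$.
\end{proof}

\section{Equivalence of formal Poisson 2-groups and quantum 2-groups}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\M$ be a $\mathbb Q$-linear symmetric monoidal category in which idempotents split.
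\begin{itemize}
\item[(1)] Every Poisson Hopf 2-monoid $A$ in $\M$ has a quantization. That is, there is a Hopf 2-monoid in $\Mh$ on the same objects which reduces to $A$ modulo $\hbar$, and whose commutator is $\hbar\{-,-\}$ modulo $\hbar^2$. It is given by universal formulas and depends functorially on $A$.
\item[(2)] The same formulas define equivalences between the categories whose objects are, respectively,
\begin{itemize}
\item[(a)] Poisson Hopf 2-monoids in $\Mh$;
\item[(b)] bicrossed modules in $\Mh$ which are commutative modulo $\hbar$;
\item[(c)] Hopf 2-monoids in $\Mh$ which are commutative modulo $\hbar$.
\end{itemize}
In each case the morphisms are those preserving the whole structure.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Identify $A$ with $K\#H$ by Theorem \ref{thm:BS}. Take the wing $\partial:K_\hbar\to H_\hbar$ of the butterfly in Proposition \ref{prop:deform}. By \eqref{eq:wing}, its action and coaction are
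\begin{equation}\label{eq:formulas}
h\la k=e\big(\gamma(h)_1s(k)S(\gamma(h)_2)\big),\quad
\lambda(h)=e\big(\gamma(h)_1S(\gamma(h)_3)\big)\ot\tau(\gamma(h)_2),
\end{equation}
computed with the operations of $A_\hbar$. These are universal formulas in which the coefficient of $\hbar^n$ contains $n$ brackets. In particular they are functorial. Modulo $\hbar$ we recover the bicrossed module of $A$. So the bimonoid $A':=K_\hbar\#H_\hbar$ reduces to $A$ and is therefore a Hopf monoid. By Proposition \ref{prop:Han} it is a Hopf 2-monoid deforming $A$.

The multiplication of $A'$ need not be that of $A_\hbar$, so we have to compute its commutator. The coefficient $\beta$ of $\hbar$ in it is an antisymmetric biderivation of $A$. Hence it suffices to compare $\beta$ with the bracket on the images of $s$ and $\gamma$. Both $s:K_\hbar\to A'$ and $\gamma:H_\hbar\to A'$ are monoid morphisms, so by (P1) and (P2),
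$$
\beta(s(k),s(l))=s\{k,l\}=\{s(k),s(l)\},\quad
\beta(\gamma(h),\gamma(g))=\gamma\{h,g\}=\{\gamma(h),\gamma(g)\}.
$$
The action of a commutative bicrossed module is trivial, so we can write $h\la k\equiv\ve(h)k+\hbar\,h\cdot k$ modulo $\hbar^2$. Since the counits are not deformed, \eqref{eq:smash} in $A'$ and the first identity of \eqref{eq:wing2} in $A_\hbar$ give, respectively,
$$
\beta(\gamma(h),s(k))=s(h_1\cdot k)\gamma(h_2),\qquad\{a,s(k)\}=s(\tau(a_1)\cdot k)a_2 .
$$
Here all operations are the undeformed ones. For $a=\gamma(h)$ the two right hand sides agree by \eqref{eq:colin}. So $\beta=\{-,-\}$.

(2) For an object of (b), $K\#H$ is a Hopf monoid modulo $\hbar$, hence it is a Hopf monoid. So (b) and (c) are equivalent by Theorem \ref{thm:BS}. To compare (a) and (b) we follow the method of \cite{EE}.

Let $\mathsf B$ be the $\mathbb Q$-linear symmetric monoidal category freely generated by a bicrossed module. Its objects are the words in $K$ and $H$, and its morphisms are presented by the operations and the axioms of Definition \ref{def:bicrossed}. Let $\kappa=m-mc$ be the commutator of $K\#H$. Denote by $J^n$ the span of the morphisms built from the generators, the symmetry and at least $n$ copies of $\kappa$. Put
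$$
\gr\mathsf B=\bigoplus_nJ^n/J^{n+1},\qquad\widehat{\mathsf B}=\varprojlim\mathsf B/J^n .
$$
Similarly, let $\mathsf P$ be freely generated by a commutative bicrossed module together with a bracket on $K\#H$ as in Definition \ref{def:Poisson}. Its relations are homogeneous in the bracket. So $\mathsf P=\bigoplus_n\mathsf P_n$ is graded by the number of brackets, and we put $\widehat{\mathsf P}=\prod_n\mathsf P_n$.

The generators of $\mathsf B$ form a commutative bicrossed module in degree $0$ of $\gr\mathsf B$. We claim that the class of $\kappa$ in degree $1$ satisfies Definition \ref{def:Poisson}. The Jacobi and Leibniz identities hold for the commutator in any monoid. In any bimonoid we have
$$
\Delta\kappa(a,b)=\kappa(a_1,b_1)\ot a_2b_2+b_1a_1\ot\kappa(a_2,b_2).
$$
Finally, by Proposition \ref{prop:Han} and \eqref{eq:pitau}, the morphisms $s,\gamma,\pi,\tau$ are multiplicative, and $t$ is anti-multiplicative and commutes with $s$. This gives (P1) and (P2). We obtain a graded monoidal functor $\mathrm{cl}:\mathsf P\to\gr\mathsf B$ which is the identity on objects. It is full, because $J^n/J^{n+1}$ is spanned by morphisms containing exactly $n$ copies of $\kappa$.

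Now apply (1) to the generating object of $\mathsf P$, working in the idempotent completion of $\mathsf P$. Since the coefficient of $\hbar^n$ lies in $\mathsf P_n$, we may put $\hbar=1$. We obtain a bicrossed module in $\widehat{\mathsf P}$, that is, a monoidal functor $q:\mathsf B\to\widehat{\mathsf P}$. Up to terms of higher degree, $q$ sends each generator to the generator of the same name, and by (1) it sends $\kappa$ to the bracket. So $q(J^n)$ lies in degrees at least $n$, and $\gr(q)\circ\mathrm{cl}$ is the identity. As $\mathrm{cl}$ is full, both $\mathrm{cl}$ and $\gr(q)$ are isomorphisms. By completeness, $q$ induces an isomorphism $\widehat{\mathsf B}\cong\widehat{\mathsf P}$ of filtered linear symmetric monoidal categories.

An object of (b) is a linear symmetric monoidal functor $\mathsf B\to\Mh$ which sends $J^n$ to multiples of $\hbar^n$. Such a functor extends uniquely to a filtered functor on $\widehat{\mathsf B}$. In the same way, the filtered functors on $\widehat{\mathsf P}$ are the Poisson Hopf 2-monoids in $\Mh$ whose bracket is divisible by $\hbar$. In both cases the morphisms are the monoidal natural transformations. Hence composition with $q$ is an equivalence between these two categories. Multiplication by $\hbar$ is injective on the morphisms of $\Mh$, and the axioms are homogeneous in the bracket. So rescaling the bracket by $\hbar$ identifies (a) with the Poisson Hopf 2-monoids whose bracket is divisible by $\hbar$. The resulting equivalence from (a) to (b) is given by the formulas of (1).
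\end{proof}

\begin{example}
Let $\Gamma\rightrightarrows G$ be any Poisson 2-group. By Example \ref{ex:Lie}, Theorem \ref{thm:main} and Lemma \ref{lem:antipode}, the space $C^\infty(\Gamma)[[\hbar]]$ is a Hopf algebra quantizing the Poisson group $\Gamma$. With the same multiplication, it is also a Hopf algebroid over the Hopf algebra $C^\infty(G)[[\hbar]]$ quantizing the Poisson groupoid $\Gamma$. The two comultiplications satisfy the interchange law. All structure maps are power series of continuous linear maps. The same holds for the coordinate rings of an affine algebraic Poisson 2-group.

Conversely, any bracket on $C^\infty(\Gamma)$ satisfying Definition \ref{def:Poisson} makes the Lie 2-group $\Gamma$ a Poisson 2-group. Indeed, for its quantization $A'$, axiom (H2) makes $A'\ot_{K_\hbar}A'$ a right module over $A'\ot A'\ot A'^{\,\op}$. This module deforms the algebra of functions on the graph of the composition. Two functions vanishing on the graph act as multiples of $\hbar$, so their commutator acts as a multiple of $\hbar^2$. Hence their bracket vanishes on the graph, which is therefore coisotropic.
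\end{example}

We conclude with the infinitesimal form of the result.

\begin{corollary}
Let $(\phi:\theta\to\mathfrak g,\delta)$ be a Lie 2-bialgebra of any dimension over a field of characteristic zero. Then there is a bicrossed module of quantized universal enveloping algebras
$$
U(\theta)[[\hbar]]\longrightarrow U(\mathfrak g)[[\hbar]]
$$
which reduces to the crossed module $U(\phi)$ modulo $\hbar$. It determines a Hopf algebra $U(\mathfrak g\ltimes\theta)[[\hbar]]$ with classical limit $(\mathfrak g\ltimes\theta,\delta)$. This Hopf algebra carries source, target, identity and composition maps over $U(\mathfrak g)[[\hbar]]$ which satisfy the duals of {\rm (H1)--(H3)}. The construction is functorial in the Lie 2-bialgebra.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to Example \ref{ex:bialg}, identifying $\theta$ with $\ker\mathbf t$ by $v\mapsto(\phi(v),-v)$. For that choice of $\M$, the category $\Mh$ is the opposite of the category of topologically free modules over the power series ring. Since Definition \ref{def:bicrossed} is self-dual, a bicrossed module in $\Mh$ is a bicrossed module of topologically free Hopf algebras.
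\end{proof}

\end{document}
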